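\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{strat}[thm]{Strategy}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\HP}{HP}

\title{The $\SL_2(\C)$ Casson invariant, mutation and the ice model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
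We construct closed $3$-manifolds whose $\SL_2(\C)$ Casson invariants, in the sense
of Curtis and in the sense of Abouzaid--Manolescu, compute the partition function
of an ice model on any given connected $4$-regular graph. We deduce that these
invariants, and hence sheaf-theoretic $\SL_2(\C)$ Floer cohomology, are not preserved
by genus two mutation. We also deduce that computing either invariant is
\#P-hard. Both results hold for rational homology spheres whose first homology has
order $36$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a closed oriented $3$-manifold and let $X(Y)$ be the scheme of
irreducible representations $\pi_1(Y)\to\SL_2(\C)$ up to conjugation. An
\emph{$\SL_2(\C)$ Casson invariant} is a virtual count of the points of $X(Y)$. There
are two such counts: the invariant $\lambda^C(Y)$ of Curtis \cite{Cur01}, and the
invariant $\lambda^P(Y)$ of Abouzaid--Manolescu \cite{AM20}. The second is the Euler
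characteristic of the \emph{sheaf-theoretic Floer cohomology} $\HP^*(Y)$, which is
the cohomology of the Donaldson--Thomas perverse sheaf on $X(Y)$.

This paper answers two basic questions about these invariants which, to our
knowledge, were open. The first is whether they are preserved by \emph{genus two
mutation}, that is, by cutting $Y$ along a closed surface of genus two and regluing
with the hyperelliptic involution. Casson's original invariant is preserved
\cite{Kir89}, and so is the Gromov norm \cite{Rub87}. The second is how hard they are
to compute. There are closed formulas for families such as Brieskorn spheres and
surgeries on two-bridge knots \cite{BC06,BC12,AM20}, but we know of no lower bound
on the complexity of the general problem. We answer both questions with one exact
formula.

\subsection{Background on the two invariants}
A Heegaard splitting presents $X(Y)$ as the intersection of two smooth Lagrangians
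in the character variety of a surface. Curtis counts the isolated points of this
intersection with multiplicity and discards the other components. The invariant
$\lambda^P$ uses all components: it is the Euler characteristic of $X(Y)$ weighted by
the Behrend function. In both cases the weight of a point depends only on the
analytic germ of $X(Y)$ there. Our arguments apply to any count of this kind.

\subsection{Pretzel knots and the ice model}
Fix distinct primes $p_1,\dots,p_s$. A \emph{word} $D$ is an ordering of the $2s$
letters $\pm1,\dots,\pm s$. Replace each letter $\pm i$ by $\pm(2p_i+1)$ and append the
number $1$. The resulting list of odd integers defines a pretzel knot. In
Section~\ref{sec:manifolds} we form a rational homology sphere $Y_D$ by doing
surgery on the axis of this knot and gluing a fixed Seifert fibred space to its
exterior.

The word also defines a $4$-regular multigraph $G_D$: write the letters around a
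cycle of length $2s$ and identify $i$ with $-i$. An orientation of $G_D$ labels each
edge of the cycle as forward or backward. It is \emph{Eulerian} if every vertex has
two incoming edges. This means that, for each $i$, the label changes either at
neither of the letters $\pm i$, or at both and in opposite directions. In the second
case we say that the orientation \emph{turns} at $i$. Define
\begin{equation}\label{eq:Z}
 Z(D)=\sum_{o\ \text{Eulerian}}\ \ \prod_{i\,:\,o\text{ turns at }i}p_i .
\end{equation}
This is the partition function of a six-vertex, or ice, model on $G_D$.

\begin{thm}[Ice formula = Theorem \ref{thm:ice}]\label{thm:ice-intro}
Let $\lambda$ be $\lambda^C$ or $\lambda^P$. There is an integer $c$, depending only on
$\lambda$ and on $p_1,\dots,p_s$, such that for every word $D$
\[ \lambda(Y_D)=6\,Z(D)+c. \]
\end{thm}

Here is the mechanism. A pretzel knot is a ring of twist regions, and consecutive
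regions are joined by two strands. The meridians of these two strands share an
eigenvector, with the same eigenvalue, on a closed subset of $X(Y_D)$ which we call
the special locus. Away from the special locus the twist regions can be reordered
without changing the count. At the relevant points of the special locus, the pair of
meridians in each gap is upper or lower triangular. This gives the two labels. A
twist region can change the label, but it then contributes an algebraic number of
degree $p_i$ over $\Q(e^{2\pi\sqrt{-1}/3})$ to the monodromy around the ring. Only the
mirror image region can cancel this number, and this forces the ice rule.

\subsection{Mutation}
Exchanging two adjacent letters of $D$ is a genus two mutation of $Y_D$. The ice
formula therefore gives the following.

\begin{thm}[= Corollary \ref{cor:mutation}]\label{thm:mutation-intro}
Genus two mutation preserves none of $\lambda^C$, $\lambda^P$ and the graded group
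$\HP^*$. One mutation can change $\lambda^C$ and $\lambda^P$ by an arbitrarily large
amount, and there are arbitrarily large families of manifolds, related by sequences
of mutations, on which these invariants take pairwise distinct values.
\end{thm}

For the smallest example take $(p_1,p_2)=(2,3)$ and the words $(1,-1,2,-2)$ and
$(1,2,-1,-2)$. The pretzel knots have parameters $(5,-5,7,-7,1)$ and $(5,7,-5,-7,1)$.
An Eulerian orientation can turn at both vertices for the first word, but not for
the second. The partition functions are $24$ and $12$, so the Casson invariants
differ by $72$.

\subsection{Computational complexity}
Every connected $4$-regular multigraph is of the form $G_D$, and counting its
Eulerian orientations is a hard problem. This leads to our last result.

\begin{thm}[= Theorem \ref{thm:hard}]\label{thm:hard-intro}
Computing $\lambda^C(Y)$ or $\lambda^P(Y)$ from a triangulation of $Y$ is \#P-hard under
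polynomial time Turing reductions, even when $H_1(Y;\Z)$ has order $36$. Hence so is
computing the ranks of the groups $\HP^j(Y)$.
\end{thm}

Our manifolds are built by gluing along a torus, and the proof uses both this torus
and the torsion in $H_1$. We do not prove Theorems~\ref{thm:mutation-intro}
and~\ref{thm:hard-intro} for integer homology spheres or for hyperbolic manifolds.
We also make no claim about the total rank of $\HP^*$.

\subsection{Relation to earlier work on mutation}
The hyperelliptic involution acts trivially on the $\SL_2$ characters of a genus two
surface. Ruberman used this to compare mutants in hyperbolic geometry and in
$\operatorname{SU}(2)$ gauge theory \cite{Rub87,Rub99}. Cooper--Long \cite{CL96} and
Tillmann \cite{Til04} used it to identify the parts of the character varieties on
which the surface group acts irreducibly. Section~\ref{sec:generic} is an explicit
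form of their map, extended over some reducible points. The new phenomenon occurs at
the points where it does not extend. For other uses of mutation and of tangle
decompositions in the study of character varieties see \cite{CT07,PP13}, and for
the behaviour of quantum invariants see \cite{DGST10}. Pairing a tangle with its
mirror image goes back to the symmetric unions of Kinoshita--Terasaka \cite{KT57}.
Bending along a torus is used to discard representations in the splicing formula of
Boden--Curtis \cite{BC08}, and we use it in the same way.

\subsection{Relation to the work of Kuperberg--Samperton}
Kuperberg and Samperton \cite{KS18} proved that counting homomorphisms from the
group of a homology sphere to a fixed finite nonabelian simple group is
\#P-complete. Theorem~\ref{thm:hard-intro} is an analogue for $\SL_2(\C)$. Their
proof simulates circuits with the action of a mapping class group on a finite set of
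representations. Ours instead reduces from the counting of Eulerian orientations,
whose hardness is due to Mihail--Winkler \cite{MW96} in general and to Huang--Lu
\cite{HL16} for $4$-regular graphs.

\section{Preliminaries and twist tangles}

\subsection{Weighted Euler characteristics}
We write $R(Y)$ for the scheme of homomorphisms $\pi_1(Y)\to\SL_2$. Its irreducible
locus is a principal $\PGL_2$-bundle over $X(Y)$.

\begin{defn}[Local weights]
A \textbf{local weight} $\nu$ assigns a constructible function $\nu_X\colon X(\C)\to\Z$
to each scheme $X$ of finite type over $\C$, so that $\nu_X(x)$ depends only on the
analytic germ $(X,x)$ and equals $1$ at a reduced isolated point. For a
constructible subset $C\subseteq X$ put
\[ \chi(C,\nu)=\sum_{j\in\Z}j\,\chi\big(C\cap\nu_X^{-1}(j)\big), \]
and put $\lambda_\nu(Y)=\chi(X(Y),\nu)$.
\end{defn}

The number $\chi(C,\nu)$ is additive in $C$. It vanishes if $\C^*$ acts on $X$,
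preserves $C$ and has no fixed point in $C$.

\begin{ex}[The two Casson invariants]\label{ex:weights}
Let $\nu_X(x)$ be the length of $\mathcal O_{X,x}$ if $x$ is isolated and $0$ otherwise.
At an isolated intersection point of two smooth subvarieties of complementary
dimension, this length is the intersection multiplicity. So $\lambda_\nu=\lambda^C$
\cite{Cur01,BC06}.

The Behrend function \cite{Beh09} is a local weight by \cite[Proposition 4.2]{JS12}.
The perverse sheaf of \cite{AM20} is locally the sheaf of vanishing cycles of a
function with critical scheme $X(Y)$, so its pointwise Euler characteristic is the
Behrend function \cite{Beh09,BBDJS15}. For this weight $\lambda_\nu=\lambda^P$.
\end{ex}

\subsection{Pairs of matrices}
A \textbf{pair} over a $\C$-algebra $A$ is an element $P=(a,b)\in\SL_2(A)^2$ with
$\tr a=\tr b$. Its \textbf{product} is $\gamma=ba$.

\begin{notation}
Throughout we write
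\[ m=\tr a=M+M^{-1},\qquad t=M^2,\qquad x=\tr\gamma . \]
When necessary we replace $A$ by the free extension $A[M]/(M^2-mM+1)$. The
polynomials $S_k=S_k(y)$, $k\in\Z$, are defined by $S_0=0$, $S_1=1$ and
$S_{k+1}=yS_k-S_{k-1}$. Thus $S_{-k}=-S_k$, and $w^k=S_kw-S_{k-1}$ whenever $w\in\SL_2$
has trace $y$.
\end{notation}

We use the following standard facts; see \cite{Gol09} for the last two.
\begin{enumerate}
\item If $a\in\SL_2(A)$ is non-scalar in every residue field, then the matrices
commuting with $a$ are the $A$-linear combinations of $1$ and $a$.
\item A complex pair is reducible if and only if $x=2$ or $x=m^2-2$. Two matrices
without a common eigenvector are determined up to simultaneous conjugation by their
traces and the trace of their product.
\item If $g_1g_2g_3g_4=1$ and each $g_i$ has trace $m$, then the traces
$x_1,x_2,x_3$ of $g_3g_1$, $g_1g_2$, $g_2g_3$ satisfy the Fricke relation
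\begin{equation}\label{eq:fricke}
 x_1^2+x_2^2+x_3^2+x_1x_2x_3=2m^2(x_1+x_2+x_3)+4-4m^2-m^4 .
\end{equation}
\end{enumerate}
If $\gamma=\diag(\xi,\xi^{-1})$ with $\xi\ne\pm1$, the equations
$\tr a=\tr(\gamma a^{-1})=m$ and $\det a=1$ give
\begin{equation}\label{eq:normal}
 a=\begin{pmatrix} m\xi/(\xi+1)&u\\ v&m/(\xi+1)\end{pmatrix},\qquad
 uv=\frac{m^2-2-x}{x+2}.
\end{equation}

\subsection{Twist tangles}
Let $n=2k+1$ be an odd integer of either sign. Consider the tangle formed by a
vertical column of $n$ half twists. Its strings run from top left to bottom right
and from bottom left to top right, and we orient both from left to right. Let $a,b$
be the top and bottom meridians on the left, let $a',b'$ be those on the right, and
put
\[ w=aa'^{-1},\qquad y=\tr w . \]
The Wirtinger relations of the tangle reduce to
\begin{equation}\label{eq:T}
 b'=w^kaw^{-k},\qquad a'=w^{-k-1}bw^{k+1}.
\end{equation}
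These formulas also fix our sign convention for twists.

\begin{defn}[Transitions]
We write $P\xrightarrow{n}P'$ if the pairs $P=(a,b)$ and $P'=(a',b')$ satisfy
\eqref{eq:T}. We call $w^k$ and $w^{-k-1}$ the \textbf{transports} along the two
strings.
\end{defn}

The relations \eqref{eq:T} imply $b=b'w^{-1}$, and they are equivalent to
\begin{equation}\label{eq:T2}
 ba=b'a',\qquad b'w^k=w^ka .
\end{equation}
In particular $P$ and $P'$ have the same $m$ and the same product. Define
\[ F(a,b)=(b,bab^{-1}),\qquad \iota_1(a,b)=(b^{-1},a^{-1}),\qquad
   \iota_2(a,b)=\iota_1F(a,b)=(ba^{-1}b^{-1},b^{-1}). \]
Note that $FP\xrightarrow{1}P$. Each $\iota_i$ is an involution which inverts the
product.

\begin{lem}[Symmetries]\label{lem:sym}
Suppose $P\xrightarrow{n}P'$. Then
\[ P'\xrightarrow{-n}P,\qquad FP\xrightarrow{n}FP',\qquad
   \iota_iP'\xrightarrow{n}\iota_iP\quad(i=1,2), \]
all with the same value of $y$. Moreover the two chains
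$FP\xrightarrow{1}P\xrightarrow{n}P'$ and $FP\xrightarrow{n}FP'\xrightarrow{1}P'$ have
the same total transport along the string that starts at the top.
\end{lem}
\begin{proof}
For the first transition and for $\iota_1$, the element $w$ is replaced by $w^{-1}$ and
the claim is a restatement of \eqref{eq:T}. For $F$, it is replaced by
$\tilde w=bb'^{-1}=b'w^{-1}b'^{-1}$. The map $F$ preserves products, and
\[ \tilde w^kb\tilde w^{-k}=b'(w^{-k-1}b'w^k)b'^{-1}=b'a'b'^{-1}, \]
so \eqref{eq:T2} holds. The case of $\iota_2$ follows. The two total transports are
$w^{-k-1}$ and $a'b'^{-1}\tilde w^k=a'w^{-k}b'^{-1}=a'a^{-1}w^{-k}=w^{-k-1}$.
\end{proof}

Define
\[ f_n^{\pm}(y)=S_{k+1}(y)-t^{\pm1}S_k(y). \]
Then $f_1^\pm=1$, $f^\pm_{-n}=t^{\pm1}f_n^{\mp}$ and $f_n^\pm(2)=k+1-kt^{\pm1}$. In
particular $f_n^\pm(2)\neq0$ when $|t|=1$.

\begin{lem}[Trace equation]\label{lem:trace}
If $P\xrightarrow{n}P'$, then
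\begin{equation}\label{eq:trace}
 m^2-2-x=(y-2)\,f_n^+(y)\,f_n^-(y).
\end{equation}
This equation is the same for $n$ and $-n$.
\end{lem}
\begin{proof}
Put $\pi=a-M$ and $\pi'=a'-M^{-1}$. By the Cayley--Hamilton theorem
$\pi w\pi'=t^{-1}\pi\pi'$ and $\pi'w^{-1}\pi=t\,\pi'\pi$. Therefore
\begin{align*}
 x-m^2+2=\tr\big(\pi(b-M^{-1})\big)&=\tr(\pi w^{k+1}\pi'w^{-k-1})\\
 &=(t^{-1}S_{k+1}-S_k)(tS_{k+1}-S_k)\tr(\pi\pi'),
\end{align*}
and $\tr(\pi\pi')=\tr(aa')-m^2+2=2-y$.
\end{proof}

\begin{lem}[Transport of eigenvectors]\label{lem:kappa}
Suppose $P\xrightarrow{n}P'$ over a local ring in which $m^2-2-x$ is a unit. Then $a$
and $b$ are non-scalar over the residue field, and their $M$-eigenspaces have
generators $e_a,e_b$ which form a basis. Furthermore
\[ \frac{\det(w^{-k-1}e_b,\,w^ke_a)}{\det(e_a,e_b)}
   =\kappa_n(y):=-t\,\frac{f_n^-(y)}{f_n^+(y)} . \]
We have $\kappa_{-n}=\kappa_n^{-1}$ and $\kappa_1=-t$.
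\end{lem}
\begin{proof}
If $a$ or $b$ were scalar over a residue field, or if they shared an
$M$-eigenvector there, we would have $x=m^2-2$ in that field. So both matrices are
conjugate to companion matrices, their $M$-eigenspaces are free summands of rank
one, and these are complementary. Put $e'=w^{-k-1}e_b$, an $M$-eigenvector of $a'$,
and $d=\det(e_a,e')$. Then $\det(e_a,we')=\det(a^{-1}e_a,a'^{-1}e')=t^{-1}d$. Hence
\[ \det(e_a,e_b)=\det(e_a,w^{k+1}e')=t^{-1}f_n^+(y)\,d,\qquad
   \det(e',w^ke_a)=-\det(e_a,w^{-k}e')=-f_n^-(y)\,d. \qedhere \]
\end{proof}

Call a complex pair \textbf{generic} if $m\ne\pm2$ and $x\notin\{2,-2,m^2-2\}$. Suppose
$P\xrightarrow{n}P'$ with $P$ generic and $\gamma=\diag(\xi,\xi^{-1})$. By
\eqref{eq:normal} the upper right entries of $a,b,a',b'$ are nonzero. We may therefore
normalise their $M$-eigenvectors to have first coordinate $1$. Define scalars
$\theta_n,\alpha_n,\beta_n$ by
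\[ u'=\theta_nu,\qquad w^ke_a=\alpha_ne_{b'},\qquad w^{-k-1}e_b=\beta_ne_{a'} . \]

\begin{lem}[Generic transitions]\label{lem:generic}
The numbers $\theta_n,\alpha_n,\beta_n$ depend only on $n,M,\xi$ and $y$. For equal
values of $M,\xi,y$ we have $\theta_{-n}=\theta_n^{-1}$. We have $\theta_1=-\xi^{-1}$,
and $\beta_n/\alpha_n$ depends only on $M$ and $\xi$.
\end{lem}
\begin{proof}
The group generated by $a,a'$ contains $b$, so it is irreducible. Hence $(a,a')$ is
determined up to conjugation by $m$ and $y$. Once $\gamma$ is fixed only diagonal
conjugation remains, and this does not change the three numbers. The formula for
$\theta_{-n}$ follows from Lemma~\ref{lem:sym}. If $n=1$ then
$a=b'=\gamma a'^{-1}$, which gives $u=-\xi u'$, and $y$ is determined by
\eqref{eq:trace}. Finally, the last assertion of Lemma~\ref{lem:sym} gives
$\alpha_1\beta_n=\alpha_n\beta_1$.
\end{proof}

\section{The manifolds associated to a word}\label{sec:manifolds}

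Fix distinct primes $p_1,\dots,p_s$ and a word $D$. Put $r=2s+1$. For $j\le2s$ let
$n_j=\pm(2p_i+1)$ if the $j$-th letter of $D$ is $\pm i$, and let $n_r=1$. Write
$n_j=2k_j+1$.

Join the twist tangles $n_1,\dots,n_r$ in a ring. Since $r$ is odd, the result is a
knot $K_D\subset S^3$. Let $\eta$ be its axis, a small circle around the two strands
that lead from the last tangle to the first. The group of the link $K_D\cup\eta$ is
generated by pairs $P_j=(a_j,b_j)$, $0\le j\le r$, and a meridian $\mu$ of $\eta$. The
relations are
\begin{equation}\label{eq:ring}
 P_0\xrightarrow{n_1}P_1\xrightarrow{n_2}\cdots\xrightarrow{n_r}P_r,\qquad
 P_0=\mu P_r\mu^{-1}.
\end{equation}
The common product $\gamma$ is a longitude of $\eta$ and commutes with $\mu$. Write
$w_j,y_j$ for the values of $w,y$ in the $j$-th tangle. Put
$(g_j,g_j')=(w_j^{k_j},w_j^{-k_j-1})$ for odd $j$, and the same two elements in the
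opposite order for even $j$. The longitude of $K_D$ that commutes with $a_0$ is
\begin{equation}\label{eq:longitude}
 \ell=(\mu\,g_r'\cdots g_1')\,(\mu\,g_r\cdots g_1).
\end{equation}

\begin{defn}[The manifold $Y_D$]
Let $N_D$ be the exterior of $K_D\cup\eta$, Dehn filled along $\eta$ so that
\begin{equation}\label{eq:axis}
 \mu^4\gamma=1 .
\end{equation}
Let $Q$ be the Seifert fibred space over the disc, with two exceptional fibres of
order $3$, whose group is
\[ \pi_1(Q)=\langle\sigma,\tau,\varphi\mid\varphi\text{ central},\
   \sigma^3=\varphi,\ \tau^3=\varphi^{-1}\rangle \]
and whose peripheral subgroup is generated by $\sigma\tau$ and $\varphi$. Define
$Y_D=N_D\cup Q$ by the gluing
\begin{equation}\label{eq:gluing}
 \sigma\tau=a_0,\qquad \varphi=\ell a_0^{-1}.
\end{equation}
\end{defn}

The group $H_1(Y_D;\Z)$ has generators $a_0,\mu,\sigma$ and relations
$4\mu+2a_0=0$, $3a_0=0$ and $3\sigma=2\mu-a_0$. So it has order $36$.

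\begin{lem}\label{lem:mutant}
If $D'$ is obtained from $D$ by exchanging two adjacent letters, then $Y_{D'}$ is a
genus two mutant of $Y_D$.
\end{lem}
\begin{proof}
Consider a ball containing the two twist tangles. The half turn about its vertical
axis exchanges their order and carries each of the two strings to itself. The
exterior of the strings in the ball is bounded by a surface of genus two, on which
the half turn induces the hyperelliptic involution. Mutation along this surface,
pushed into the interior, turns the exterior of $K_D\cup\eta$ into that of
$K_{D'}\cup\eta$ and preserves meridians; see \cite[\S5]{Rub87} and
\cite[\S2]{DGST10}. The involution acts by $-1$ on the first homology of the surface,
so longitudes are preserved too. Hence the mutation is compatible with
\eqref{eq:axis} and \eqref{eq:gluing}.
\end{proof}

\begin{notation}
We use the same symbol for a group element and its image under a representation.
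The \textbf{special locus} is the closed subset $\{x=m^2-2\}$ of $X(Y_D)$. We denote
its complement by $X^\circ_D$.
\end{notation}

Our main result is the following. By Example~\ref{ex:weights} it implies
Theorem~\ref{thm:ice-intro}.

\begin{thm}[Ice formula]\label{thm:ice}
For every local weight $\nu$, the number $\lambda_\nu(Y_D)-6Z(D)$ is independent of the
word $D$.
\end{thm}

\begin{strat}
The proof has four steps.
\begin{enumerate}
\item Show that the contribution of $X_D^\circ$ is independent of $D$.
\item Split the special locus into three parts. Show that the first contributes a
constant and the second contributes zero.
\item Show that the third part has exactly $6(Z(D)-2)$ points.
\item Show that these points are isolated and reduced.
\end{enumerate}
\end{strat}

\section{Reordering away from the special locus}\label{sec:generic}

\subsection{The longitude}
\begin{lem}\label{lem:longitude}
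Consider a solution of \eqref{eq:ring} over a local ring $A$ in which $m^2-2-x$ is a
unit. Then $\ell$ acts on the $M$-eigenspace of $a_0$ by
$L=\prod_{j=1}^r\kappa_{n_j}(y_j)$. In particular $\ell$ is determined by $a_0$ and the
unordered collection of the $(n_j,y_j)$.
\end{lem}
\begin{proof}
Carry $e_{a_0}$ and $e_{b_0}$ once around the ring, using the transports and then
$\mu$. They return as multiples of $e_{b_0}$ and $e_{a_0}$ respectively. By
\eqref{eq:longitude} the product of the two multipliers is $L$. So $L$ is the factor
by which $\det(\text{top vector},\text{bottom vector})$ has changed. The $j$-th tangle
contributes $\kappa_{n_j}(y_j)$ by Lemma~\ref{lem:kappa}, and $\mu$ contributes $1$.
Finally $\ell=c_0+c_1a_0$ with $c_0,c_1\in A$, and $L=c_0+c_1M$ determines $c_0$ and
$c_1$.
\end{proof}

\subsection{Step 1: Exchanging two tangles}
\begin{prop}\label{prop:generic}
The number $\chi(X_D^\circ,\nu)$ is independent of $D$.
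\end{prop}
\begin{proof}
It suffices to treat the word $D'$ obtained by exchanging the letters in positions
$j$ and $j+1$. Write $P=P_{j-1}=(a,b)$ and $P'=P_{j+1}=(a',b')$, and put
\[ h_1=a-b',\qquad h_2=b-b'. \]
Their determinants are $2-x_1$ and $2-x_2$, where $x_1=\tr(ab'^{-1})$ and
$x_2=\tr(bb'^{-1})=\tr(aa'^{-1})$. Apply \eqref{eq:fricke} to
$a\cdot a'^{-1}\cdot b'^{-1}\cdot b=1$, so that $x_3=x$. If $x_1=x_2=2$, the relation
becomes $(x+2-m^2)^2=0$. Hence the two open sets $\Omega_i=\{x_i\ne2\}$ of
$X_D^\circ$ cover it.

We claim that over any $\C$-algebra in which $h_i$ is invertible,
\begin{equation}\label{eq:swap}
 h_i(\iota_iP)h_i^{-1}=P',\qquad h_i(\iota_iP')h_i^{-1}=P .
\end{equation}
The matrices $a\gamma^{-1}$, $b\gamma^{-1}$ and $b'\gamma^{-1}$ all have trace $m$. So
$h_i$ and $h_i\gamma^{-1}$ are traceless, and taking adjugates gives
$h_i\gamma^{-1}=\gamma h_i$. Next, $(g-g')g^{-1}=g'(g-g')$ for any $g,g'\in\SL_2$ of
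equal trace. Thus $h_1$ conjugates $a^{-1}$ to $b'$, and $h_2$ conjugates $b^{-1}$ to
$b'$. The two sides of the first equation in \eqref{eq:swap} therefore have the same
product and the same second entry, so they are equal. The second equation follows
because $\iota_i$ is an involution and $h_i^2$ is scalar.

Now replace $P_j$ by $\widetilde P_j=h_i(\iota_iP_j)h_i^{-1}$ and leave all other
generators unchanged. By Lemma~\ref{lem:sym} and \eqref{eq:swap},
\[ P\xrightarrow{n_{j+1}}\widetilde P_j\xrightarrow{n_j}P', \]
and each of the two tangles keeps its value of $y$. By Lemma~\ref{lem:longitude} the
longitude is unchanged. So we obtain a representation of $\pi_1(Y_{D'})$. The
construction commutes with conjugation and is its own inverse. It preserves
reducibility, since a line invariant under $P$ and $P'$ is invariant under $h_i$.

We get isomorphisms of schemes $\Omega_i(D)\cong\Omega_i(D')$ for $i=1,2$, and both
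preserve the function $x_2$. The isomorphism for $i=2$ matches the contributions of
$\{x_2\ne2\}$. The isomorphism for $i=1$ matches the contributions of
$\{x_2=2\}\subseteq\Omega_1$.
\end{proof}

\section{The special locus}

\subsection{Step 2: Discarding two strata}
\begin{lem}\label{lem:strata}
The special locus is the disjoint union of the following constructible sets.
\begin{enumerate}
\item $X_D^{\mathrm{ab}}$: the image of $\pi_1(N_D)$ is abelian.
\item $X_D^{\mathrm{bend}}$: $m\ne\pm2$, and neither the image of $\pi_1(N_D)$ nor that of
$\pi_1(Q)$ is abelian.
\item $X_D^{\mathrm{ice}}$: $a_0$ has order $3$, the image of $\pi_1(Q)$ is abelian, and
that of $\pi_1(N_D)$ is not.
\end{enumerate}
\end{lem}
\begin{proof}
Take a point of the special locus at which the image of $\pi_1(N_D)$ is not abelian.
Then $a_0\neq\pm1$. If the image of $\pi_1(Q)$ is abelian, then
$a_0^3=\sigma^3\tau^3=1$ and we are in case (3). Otherwise $\varphi=\pm1$, so
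$\ell=\pm a_0$. We must show that $m\ne\pm2$.

Suppose that $m=\pm2$, so that $a_0$ is parabolic and $x=2$. If $\gamma\ne1$, each
pair $P_j$ is reducible and must fix the unique fixed line of $\gamma$. The element
$\mu$ commutes with $\gamma$. All generators are then unipotent up to sign and fix
one line, so the image of $\pi_1(N_D)$ is abelian. This is a contradiction.

If $\gamma=1$, then $b_j=a_j^{-1}$. By \eqref{eq:T}, both $g_j$ and $g'_j$ conjugate
$a_{j-1}$ to $a_j^{-1}$. Hence $w_j^{n_j}$ commutes with $a_{j-1}$ and with $a_j$. If
these two do not commute with each other, then $w_j^{n_j}=\pm1$. If they do, then
$a_j=a_{j-1}^{-1}$ and $w_j=a_{j-1}^2$. In both cases $g_j'=\pm g_ja_{j-1}^{e_j}$ with
$e_j$ even. The element $g=\mu g_r\cdots g_1$ conjugates the parabolic $a_0$ to its
inverse, so $g^2=-1$. By \eqref{eq:longitude}, $\ell$ is an even power of $a_0$ up
to sign. This contradicts $\ell=\pm a_0$.
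\end{proof}

\begin{prop}\label{prop:bend}
We have $\chi(X_D^{\mathrm{bend}},\nu)=0$.
\end{prop}
\begin{proof}
Pass to the \'etale double cover of $\{m\neq\pm2\}\subseteq X(Y_D)$ given by the choice
of $M$. This doubles weighted Euler characteristics. On the cover the centraliser of
$a_0$ in $\PGL_2$ is identified with $\C^*$. It centralises $\ell$, so it acts by
conjugating $\sigma,\tau$ and fixing the generators of $\pi_1(N_D)$. The action
preserves irreducibility, because any invariant line is an eigenline of $a_0$. It
also preserves the preimage of $X_D^{\mathrm{bend}}$.

At a point of this preimage, the images of $\pi_1(N_D)$ and $\pi_1(Q)$ both have
centraliser $\{\pm1\}$. A conjugation relating two points of the orbit must fix the
first image, so it is trivial. The bending element then centralises the second
image, so it is trivial too. Hence the action is free there.
\end{proof}

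\begin{prop}\label{prop:abelian}
The number $\chi(X_D^{\mathrm{ab}},\nu)$ is independent of $D$.
\end{prop}
\begin{proof}
At a point of $X_D^{\mathrm{ab}}$ all $a_j$ and $b_j$ are equal to one matrix $a$, and
$\ell=\mu^2$. So $X_D^{\mathrm{ab}}$ has a description in terms of $a,\mu,\sigma,\tau$
which does not involve $D$. We show that the germ of $X(Y_D)$ at each such point does
not involve $D$ either. Irreducibility forces $\varphi=\pm1$. Then $\mu^2=\pm a$, and
\eqref{eq:axis} gives $a^4=1$. In particular $t=\pm1$.

Let $\mathcal P\subset\SL_2\times\SL_2$ be the scheme of pairs. It is a connected
hypersurface with finitely many singular points, so it is reduced and irreducible.
Regard the equation $b=w^{k+1}a'w^{-k-1}$ as an equation for $a'$. At
$a'=b=a$ its derivative in $a'$ is $(k+1)\Ad_a-k$, which is invertible because
$t=\pm1$. By the implicit function theorem, every $P\in\mathcal P$ near $(a,a)$ has a
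unique nearby $P'$ with $P\xrightarrow{n}P'$, depending analytically on $P$. Since $2$
is a simple root of \eqref{eq:trace} at the base point, the value of $y$ for this
transition is a function of $n,m,x$ only.

Composing these maps, we express $P_r$, $g_r\cdots g_1$ and $g_r'\cdots g_1'$ as analytic
functions of $P_0\in\mathcal P$. We claim that these three functions are independent of
$D$. Since $\mathcal P$ is reduced and irreducible, it is enough to check this for
generic $P_0$. Diagonalise $\gamma$ and apply Lemma~\ref{lem:generic}. The pair $P_r$
is determined by $P_0$ and $\prod_j\theta_{n_j}$. The matrix $g_r\cdots g_1$ conjugates
$a_0$ to $b_r$, and it sends $e_{a_0}$ to $e_{b_r}$ times
\[ \prod_{j\text{ odd}}\alpha_{n_j}\prod_{j\text{ even}}\beta_{n_j}
   =(\beta_1/\alpha_1)^s\prod_j\alpha_{n_j}. \]
These two properties determine it, and the same argument applies to
$g_r'\cdots g_1'$. The products do not depend on the order of the factors, which
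proves the claim.

Near our point, $R(Y_D)$ is therefore cut out in the coordinates
$(P_0,\mu,\sigma,\tau)$ by equations that are independent of $D$. Restricting to a
slice for the conjugation action gives the same statement for $X(Y_D)$.
\end{proof}

\subsection{Step 3: The ice rule}
Let $\omega=e^{2\pi\sqrt{-1}/3}$. On $X_D^{\mathrm{ice}}$ we have $m=x=-1$. From now on we
take
\[ M=\omega^2,\qquad t=\omega,\qquad \gamma=\diag(t,t^{-1}),\qquad
   \mu=\diag(\zeta,\zeta^{-1}). \]
This fixes the representation up to diagonal conjugation. By \eqref{eq:normal},
\[ a_j=\begin{pmatrix}M&u_j\\ v_j&M^{-1}\end{pmatrix},\qquad u_jv_j=0 . \]
We call a pair of this form \textbf{upper} if $v=0$ and \textbf{lower} if $u=0$.

\begin{lem}[Special transitions]\label{lem:flips}
Let $P,P'$ be pairs of this form, over $\C$ or $\C[\epsilon]/(\epsilon^2)$, and put
\[ \vartheta_n=\frac{k+1-kt}{k-(k+1)t}\in\Q(\omega)^*. \]
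\begin{enumerate}
\item If both are upper, then $P\xrightarrow{n}P'$ if and only if $u'=\vartheta_nu$. If
both are lower, then $P\xrightarrow{n}P'$ if and only if $v=\vartheta_nv'$.
\item If $u$ and $v'$ are units, then $y=2-uv'$, and $P\xrightarrow{n}P'$ if and only
if $f_n^+(y)=0$.
\item If $v$ and $u'$ are units, then $y=2-vu'$, and $P\xrightarrow{n}P'$ if and only
if $f_n^-(y)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:T2} the condition is that $w^ka-b'w^k$ vanishes, where
$b'=\gamma a'^{-1}$. If both pairs are upper, then $w$ is unipotent with upper right
entry $M(u-u')$. The only entry of $w^ka-b'w^k$ that can be nonzero is
$(k+1-kt)u-(k-(k+1)t)u'$. In case (2) we have
\[ w=\begin{pmatrix}1-uv'&Mu\\-v'/M&1\end{pmatrix},\qquad
   b'=\begin{pmatrix}M&0\\-v'/t&M^{-1}\end{pmatrix}, \]
and substituting $w^k=S_kw-S_{k-1}$ gives
\[ w^ka-b'w^k=f_n^+(y)\begin{pmatrix}0&u\\v'/t&0\end{pmatrix}. \]
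The remaining cases follow by exchanging the two basis vectors and replacing $M$ by
$M^{-1}$.
\end{proof}

A diagonal pair is both upper and lower. So if one $P_j$ were diagonal, part (1)
would make all of them diagonal and the image of $\pi_1(N_D)$ abelian. At a point of
$X_D^{\mathrm{ice}}$ each $P_j$ therefore has a well-defined \textbf{label}, upper or
lower. Put $z_j=u_j$ in the first case and $z_j=1/v_j$ in the second. The
\textbf{multiplier} $z_j/z_{j-1}$ of the $j$-th tangle is
\begin{equation}\label{eq:multipliers}
 \begin{cases}
 \vartheta_{n_j}&\text{if the label does not change},\\
 (2-y_j)^{-1},\text{ where }f^+_{n_j}(y_j)=0,&\text{from upper to lower},\\
 2-y_j,\text{ where }f^-_{n_j}(y_j)=0,&\text{from lower to upper}.
 \end{cases}
\end{equation}
Note that $\vartheta_{-n}=\vartheta_n^{-1}$. Since $f_1^\pm=1$, the last tangle never
changes the label, and its multiplier is $-t^{-1}$. The remaining relations in
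\eqref{eq:ring} and \eqref{eq:axis} say that $P_0$ and $P_r$ have the same label and
\begin{equation}\label{eq:closing}
 \zeta^2\,z_r/z_0=1,\qquad \zeta^2=\pm t .
\end{equation}

\begin{lem}\label{lem:irreducible}
Let $n=2p+1$ with $p\geq1$. Then $f_n^+$ and $f_n^-$ are irreducible of degree $p$ over
$\Q(\omega)$. The roots of $f_n^+$ lie in the open upper half plane, and those of
$f_n^-$ in the open lower half plane.
\end{lem}
\begin{proof}
The two polynomials are complex conjugate, so we treat $f_n^+=S_{p+1}-\omega S_p$.
Consecutive $S_j$ have no common root, so $S_{p+1}/S_p=\omega$ at every root. The
quotients $q_j=S_{j+1}/S_j$ satisfy $q_1=y$ and $q_j=y-1/q_{j-1}$. They therefore
preserve the lower half plane and the real projective line. So every root has
positive imaginary part.

The polynomial $f_n^+$ is monic over $\Z[\omega]$, and the sum of its roots is
$\omega$. For each monic irreducible factor, the sum of the roots is an element of
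$\Z[\omega]$ with positive imaginary part, which is therefore at least
$\operatorname{Im}\omega$. So there is only one factor.
\end{proof}

Say that the index $i$ is \textbf{balanced} if either neither of the tangles
$\pm(2p_i+1)$ changes the label, or they change it in opposite directions and have
the same value of $y$. The two multipliers of a balanced index have product $1$.

\begin{prop}[Ice rule]\label{prop:balanced}
At every point of $X_D^{\mathrm{ice}}$ all indices are balanced.
\end{prop}
\begin{proof}
Suppose not. Let $p$ be the largest of the primes $p_i$ with $i$ unbalanced, and put
$n=2p+1$. Let $E$ be the splitting field over $\Q(\omega)$ of all the polynomials
$f^\pm_{2p'+1}$ with $1\le p'<p$. Its degree over $\Q(\omega)$ is prime to $p$, so
$f_n^\pm$ remain irreducible over $E$. By \eqref{eq:closing} the product of all the
multipliers is $\pm t^{-1}$. Hence the product of the multipliers of the tangles $n$
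and $-n$ lies in $E$.

Write $c^\pm$ for a number $2-y$ with $f_n^\pm(y)=0$. It has degree $p$ over $E$,
trace $2p-\omega^{\pm1}\neq0$ and norm $p+1-p\omega^{\pm1}$. Recall that $f^\pm_{-n}$
has the same roots as $f_n^\mp$. By \eqref{eq:multipliers} there are three cases.

\emph{Exactly one of the two tangles changes the label.} Then some $c^\pm$ lies in
$E$, which is impossible.

\emph{They change it in opposite directions, with different values of $y$.} Then two
distinct conjugates of $c^+$, or of $c^-$, have ratio in $E$. They have the same
nonzero trace, so the ratio is $1$. This is a contradiction.

\emph{They change it in the same direction.} Then $\delta=c^+c^-$ lies in $E$ for some
choice of $c^+$ and $c^-$. Taking traces in $c^+=\delta/c^-$ shows that
$\delta\in\Q(\omega)$. Taking norms gives
\[ \delta^p=|p+1-p\omega|^2=3p^2+3p+1 . \]
For $p=2$ this is impossible, as $\sqrt{19}\notin\Q(\omega)$. For odd $p$, taking the
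norm to $\Q$ shows that $3p^2+3p+1$ is the $p$-th power of an integer. But this
number is $37$ for $p=3$, and for $p\geq5$ it is odd and lies strictly between $1$ and
$3^p$.
\end{proof}

\begin{prop}\label{prop:count}
The set $X_D^{\mathrm{ice}}$ has exactly $6(Z(D)-2)$ points.
\end{prop}
\begin{proof}
The pairs $P_{2s}$, $P_r$ and $P_0$ have the same label. So the labels define an
orientation of the cycle of length $2s$, and hence of $G_D$. By
Proposition~\ref{prop:balanced} it is Eulerian. If it turns at $i$, the two tangles
$\pm(2p_i+1)$ require $y$ to be a root of the same polynomial, which has $p_i$
distinct roots. So there are $Z(D)$ balanced choices of labels and roots.

Fix such a choice, and normalise $z_0=1$ by diagonal conjugation. By
Lemma~\ref{lem:flips} there is then a unique chain $P_0,\dots,P_r$ with these labels
and roots, and $z_r=-t^{-1}$. Equation \eqref{eq:closing} holds exactly when
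$\zeta^2=-t$, which gives two choices of $\mu$. An abelian extension over $Q$ is given
by a cube root $\sigma$ of $\ell a_0^{-1}$ in the maximal torus containing $a_0$, with
$\tau=\sigma^{-1}a_0$. The relation $\tau^3=\varphi^{-1}$ holds because $a_0^3=1$. This
gives three choices.

It remains to decide which of these representations are irreducible. An invariant
line must be one of the two eigenlines of $\gamma$. If both labels occur, neither is
invariant. For the two constant labellings all generators are triangular, so we
discard them.
\end{proof}

\subsection{Step 4: Multiplicities}
\begin{prop}\label{prop:reduced}
Every point of $X_D^{\mathrm{ice}}$ is a reduced isolated point of $X(Y_D)$.
\end{prop}
\begin{proof}
Both labels occur, so the restriction to the group of $K_D\cup\eta$ is irreducible.
Let $V$ be the germ of the character scheme of this link at the restriction. We keep
$\gamma=\diag(\xi,\xi^{-1})$ and $\mu=\diag(\zeta,\zeta^{-1})$ diagonal along $V$.

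Consider a first order deformation along which $M$ and $\xi$ are constant.
Lemma~\ref{lem:flips} applies to it over $\C[\epsilon]/(\epsilon^2)$. The roots of
$f_n^\pm$ are simple, so all multipliers are constant, and then so is $\zeta$. Hence
the deformation is a diagonal conjugation. Thus $(dM,d\xi)$ is injective on the
tangent space of $V$. On the other hand, Thurston's bound
\cite[Proposition 3.2.1]{CS83} says that at an irreducible representation which is
non-central on each boundary torus, every component of the character variety has
dimension at least the number of boundary tori. Here there are two. So $V$ is
smooth, with coordinates $M$ and $\xi$.

For each $i$, the functions $y$ of the two tangles $\pm(2p_i+1)$ satisfy the same
equation \eqref{eq:trace} and agree at the base point. By
Lemma~\ref{lem:irreducible} all roots of that equation are simple at the base point.
So the two functions agree on $V$. On the dense subset of $V$ where $P_0$ is generic,
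Lemmas~\ref{lem:kappa}, \ref{lem:generic} and~\ref{lem:longitude} show that the
contributions of these two tangles to $u_r/u_0$ and to $L$ cancel. Only the last
tangle remains, and we obtain
\[ \zeta^2=-\xi,\qquad L=-M^2 . \]
By continuity these identities hold on all of $V$.

Relation \eqref{eq:axis} now reads $\xi^3=1$. The element $\varphi=\ell a_0^{-1}$ has
eigenvalue $-M\ne\pm1$, so its centraliser is commutative over any local ring in
which we deform. Hence $\sigma$ and $\tau$ commute in every deformation. The relations
of $Q$ then give $M^3=1$, and they determine $\sigma$ as a cube root of $\varphi$ in a
torus. The equations $\xi^3=M^3=1$ cut out a reduced point of $V$, and the cube map
of a torus is \'etale. So the germ of $X(Y_D)$ is a reduced point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ice}]
By Lemma~\ref{lem:strata},
\[ \lambda_\nu(Y_D)=\chi(X_D^\circ,\nu)+\chi(X_D^{\mathrm{ab}},\nu)
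   +\chi(X_D^{\mathrm{bend}},\nu)+\chi(X_D^{\mathrm{ice}},\nu). \]
The first two terms are independent of $D$ by Propositions~\ref{prop:generic}
and~\ref{prop:abelian}. The third is zero by Proposition~\ref{prop:bend}. The fourth
is $6Z(D)-12$ by Propositions~\ref{prop:count} and~\ref{prop:reduced}.
\end{proof}

\section{Mutation and complexity}

In this section $\lambda=\lambda_\nu$ for an arbitrary local weight $\nu$.

\subsection{Mutants with different Casson invariants}
\begin{cor}\label{cor:mutation}
One genus two mutation can change $\lambda$ by an arbitrarily large amount. For every
$d\geq1$ there are $d+1$ rational homology spheres, related by a sequence of genus two
mutations, with pairwise distinct values of $\lambda$ and pairwise non-isomorphic
graded groups $\HP^*$.
\end{cor}
\begin{proof}
Take $s=2d$ and group the indices into $d$ pairs $\{i,i'\}$. Consider the words that
are concatenations of $d$ blocks, one for each pair, each block being $(i,-i,i',-i')$
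or $(i,i',-i,-i')$. In an Eulerian orientation the label is the same before and after
each block. So $Z(D)/2$ is a product over the blocks. A block of the first kind
contributes $(1+p_i)(1+p_{i'})$. A block of the second kind contributes
$1+p_i+p_{i'}$, because four consecutive changes of label would have the same
direction at $i$ and $-i$.

Change the blocks from the first kind to the second, one at a time. Each change is a
genus two mutation by Lemma~\ref{lem:mutant}. By Theorem~\ref{thm:ice} it lowers
$\lambda$ by at least $12p_ip_{i'}$. The statement about $\HP^*$ follows from the case
$\lambda=\lambda^P$.
\end{proof}

\subsection{Hardness}
We use two published results. First, counting the Eulerian orientations of a
$4$-regular multigraph is \#P-hard \cite{HL16}; see also \cite{GW13}. Second, Linnik's
theorem \cite{Lin44} says that every invertible residue class modulo $N$ contains a
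prime bounded by a fixed polynomial in $N$.

\begin{thm}\label{thm:hard}
Computing $\lambda(Y)$ for triangulated closed $3$-manifolds $Y$ with
$|H_1(Y;\Z)|=36$ is \#P-hard under polynomial time Turing reductions.
\end{thm}
\begin{proof}
Let $G$ be a $4$-regular multigraph with $s$ vertices, and let $e(G)\le4^s$ be its
number of Eulerian orientations. This number is multiplicative over components, so
we may assume that $G$ is connected. An Euler tour visits each vertex twice and
gives a word $D$ with $G_D=G$.

Let $q$ be one of the first $2s+1$ primes. We compute $e(G)$ modulo $q$. Choose a
prime $q'$ with $\max(s,q)<q'\le2\max(s,q)$. For $1\le i\le s$, let $p_i$ be the least
prime with
\[ p_i\equiv1\pmod q,\qquad p_i\equiv i\pmod{q'}. \]
These primes are distinct. By Linnik's theorem they are bounded by a polynomial in
$s$, so they can be found in polynomial time.

With these primes, form $Y_D$ and $Y_{D_0}$, where $D_0=(1,-1,2,-2,\dots,s,-s)$. The
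two link diagrams have polynomially many crossings. In the blackboard framing, the
curves in \eqref{eq:axis} and \eqref{eq:gluing} have polynomially bounded coordinates.
So triangulations of both manifolds can be built in polynomial time; see
\cite[\S7]{HLP99} for the link exteriors. Theorem~\ref{thm:ice} gives
\[ Z(D)=2\prod_{i=1}^s(1+p_i)+\frac{\lambda(Y_D)-\lambda(Y_{D_0})}{6}, \]
so two evaluations of $\lambda$ determine $Z(D)$. Every $p_i$ is $1$ modulo $q$, so
\eqref{eq:Z} gives $Z(D)\equiv e(G)\pmod q$.

The product of the first $2s+1$ primes exceeds $4^s$. We recover $e(G)$ from its
residues by the Chinese remainder theorem.
\end{proof}

\end{document}
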